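\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\p{\partial}
\def\Pin{\mathsf{P}_{\mathrm{in}}}
\def\Pout{\mathsf{P}_{\mathrm{out}}}
\def\Lin{L^2_{\mathrm{in}}(\p\Omega)}
\def\Lout{L^2_{\mathrm{out}}(\p\Omega)}
\def\bj{\mathbf{j}}
\def\Id{\mathrm{Id}}

\begin{document}

\title{The Ising Boundary Value Problem by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hongler and Phong showed that the Hardy space of a smooth
multiply-connected planar domain is parametrized by a boundary condition
coming from the Ising model. We give a short, self-contained proof, which
uses Cauchy's theorem, one orthogonal projection and one approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

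In the scaling limit, the fermions of the critical Ising model become
holomorphic functions whose argument on the boundary is dictated by the
square root of the normal. Much of what is known about the conformal
invariance of the model has been obtained from this boundary condition
(see e.g. \cite{Sm, CHI, BIVW}).

\smallskip
Our purpose here is to give an elementary proof of the theorem of Hongler
and Phong \cite{HP} that the same condition parametrizes the Hardy space
$H^2(\Omega)$ of any bounded smooth domain $\Omega\subset\mathbb{C}$.

\smallskip
On the disk, the real part of a Hardy function can be prescribed freely on
the boundary. This fails on an annulus, since $\log|z|$ has no
single-valued conjugate. The theorem says that, whatever the connectivity
of $\Omega$, the twisted problem
\begin{equation}\label{bvp}
F\in H^2(\Omega),\qquad
\operatorname{Im}\big((F-f)\,\nu_{\mathrm{out}}^{1/2}\big)=0
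\ \text{ on }\p\Omega
\end{equation}
has exactly one solution for each $f\in L^2(\p\Omega)$. Here
$\nu_{\mathrm{out}}$ is the outward unit normal.

\smallskip
The proof in \cite{HP} is an induction on the number of boundary curves.
Each curve in turn is mapped conformally onto a circle, and an operator on
Fourier coefficients is constructed and shown to be positive. A quicker
route is to recognize the theorem as a form of the orthogonal decomposition
of $L^2(\p\Omega)$ that underlies the work of Garabedian and Schiffer on
the Szeg\H{o} kernel \cite{G, Sc} (see Section~\ref{complements}). But
quoting that decomposition only moves the difficulty elsewhere. Its proof
in Bell's book \cite[Chapters 2--4]{B} goes through the boundary
regularity of Cauchy integrals, the adjoint of the Cauchy transform, and
the $L^2$ boundedness of that transform, obtained by the method of Kerzman
and Stein \cite{KS}. A further argument \cite[Chapter 6]{B} identifies the
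resulting space with $H^2(\Omega)$.

\smallskip
The proof below needs no conformal map, no induction and no singular
integral. We project the data on the span of the reflected Cauchy kernels
with poles outside $\Omega$. This produces a density whose Cauchy integral
vanishes outside $\Omega$, and for such a density the Cauchy integral
inside $\Omega$ is given by an approximate identity. The result of
\cite{HP} follows in full, and the orthogonal decomposition comes out as a
corollary.

\smallskip
The ingredients are classical, and only their arrangement is offered as a
contribution. Uniqueness comes from $\oint F^2dz=0$ as in \cite{HP}, an
idea that in the Ising setting goes back to Smirnov \cite{Sm}. Testing
against Cauchy kernels is familiar from the duality proof of Runge's
theorem. Lemma~\ref{key} is an $L^2$ version of the Golubev--Privalov
criterion, and we prove it by Privalov's device of comparing a Cauchy
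integral on the two sides of the curve \cite{P}; compare also
\cite[Chapter 6]{B} and \cite{BLW}. None of these references is needed to
follow the proof.

\section{Statement of the main results}

Let $\Omega\subset\mathbb{C}$ be a bounded domain with smooth boundary
($C^2$ is enough). We write $\nu=-\nu_{\mathrm{out}}$ for the inward unit
normal and $ds$ for arc-length. With the usual orientation of $\p\Omega$,
we have $\nu\,ds=i\,dz$. The inner product of $L^2(\p\Omega)$ is
$\langle g,h\rangle=\int_{\p\Omega}g\bar h\,ds$, and its norm is
$\|\cdot\|$. Set
\[
Jg=\bar\nu\,\bar g,\qquad
\Pin=\tfrac12(\Id+J),\qquad
\Pout=\tfrac12(\Id-J).
\]
The map $J$ is a conjugate-linear isometry with $J^2=\Id$. Thus $\Pin$ and
$\Pout$ are complementary real-linear projections, whose ranges we denote
by $\Lin$ and $\Lout$. The boundary condition in \eqref{bvp} reads
$\Pin(F-f)=0$.

\smallskip
Smoothness enters through two elementary facts. First, let $\Omega_\delta$
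be the set of points of $\Omega$ at distance $>\delta$ from $\p\Omega$,
and put $z_{\pm\delta}=z\pm\delta\nu(z)$ for $z\in\p\Omega$. There is
$\delta_0>0$ such that, for $0<\delta\le\delta_0$,
\begin{equation}\label{tube}
z_\delta\in\Omega,\qquad z_{-\delta}\notin\overline\Omega,\qquad
\operatorname{dist}(z_{\pm\delta},\p\Omega)=\delta,
\end{equation}
and $z\mapsto z_\delta$ is an orientation-preserving diffeomorphism of
$\p\Omega$ onto $\p\Omega_\delta$. Its derivative
$m_\delta=1+\delta\,d\nu/dz$ tends uniformly to $1$, and we may assume
$\frac12\le|m_\delta|\le2$. Second, since $\p\Omega$ is compact and
locally a $C^1$ graph, there is a constant $A$ with
\begin{equation}\label{length}
\operatorname{length}\{\zeta\in\p\Omega:|\zeta-z|\le r\}\le Ar
\qquad(z\in\p\Omega,\ r>0).
\end{equation}

The Hardy space $H^2(\Omega)$ consists of the holomorphic functions $F$ on
$\Omega$ with
\[
\|F\|_{H^2}^2:=\sup_{0<\delta\le\delta_0}\int_{\p\Omega_\delta}|F|^2ds<\infty .
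\]
The boundary value $RF$ is the limit in $L^2(\p\Omega)$, as $\delta\to0$,
of the functions $F_\delta(z):=F(z_\delta)$. Clearly
$\|RF\|\le\|F\|_{H^2}$. The existence of this limit is standard, and it
also falls out of our argument (see the remark in Section~\ref{proofkey}).

\smallskip
The following two statements are Theorems 1 and 2 of \cite{HP}.

\begin{thm}\label{main}
For every $f\in L^2(\p\Omega)$ there is exactly one $F\in H^2(\Omega)$
such that $\Pin(RF-f)=0$.
\end{thm}

Put $T=\Pin R$ and $U=\Pout R$, and let $\bj$ be multiplication by $i$.

\begin{thm}\label{iso}
{\rm (a)} The maps $T:H^2(\Omega)\to\Lin$ and $U:H^2(\Omega)\to\Lout$ are
bounded real-linear bijections with bounded inverses.

{\rm (b)} The bijection $W=UT^{-1}:\Lin\to\Lout$ satisfies
\[
(\bj W)^2=-\Id,\qquad -\bj W\bj=TU^{-1}.
\]
\end{thm}

The first identity in (b) is printed in \cite{HP} as $W\bj W=-\Id$. A
factor $\bj$ is missing there, since $W\bj W$ maps $\Lin$ to $\Lout$.

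\smallskip
Theorem~\ref{main} follows from Part (a), with $F=T^{-1}\Pin f$. Next,
$J\bj=-\bj J$, so $\bj$ exchanges $\Lin$ and $\Lout$, and
\[
U\bj=\bj T,\qquad T\bj=\bj U.
\]
Hence the assertion about $U$ in Part (a) follows from the one about $T$.
Moreover $W\bj W=UT^{-1}(\bj U)T^{-1}=U\bj T^{-1}=\bj$, which gives both
identities in Part (b). It remains to prove Part (a) for $T$.

\section{Proof of Theorem \ref{iso}}\label{proofiso}

For $w\notin\p\Omega$ and $g\in L^2(\p\Omega)$, define
\[
k_w(z)=\frac1{z-w},\qquad
Cg(w)=\frac1{2\pi i}\oint_{\p\Omega}g\,k_w\,dz,
\]
and let
\[
E=\{g\in L^2(\p\Omega):Cg(w)=0\text{ for all }w\notin\overline\Omega\}.
\]
The only estimate in the proof is the following one, which is established
in the next section.

\begin{lem}[Key Lemma]\label{key}
Let $g\in E$, and let $G$ be the restriction of $Cg$ to $\Omega$. Then
$G\in H^2(\Omega)$, $G_\delta\to g$ in $L^2(\p\Omega)$, and
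$\|G\|_{H^2}\le c\|g\|$, where $c$ depends only on $\Omega$.
\end{lem}

The boundary condition is tied to contour integrals by the identity
\begin{equation}\label{pairing}
\langle g,Jh\rangle=\int_{\p\Omega}gh\,\nu\,ds=i\oint_{\p\Omega}gh\,dz .
\end{equation}

\subsection{Injectivity}
Let $F\in H^2(\Omega)$ and $g=RF$. Cauchy's theorem and Cauchy's formula
on $\Omega_\delta$ give
\[
\oint_{\p\Omega}F_\delta^2\,m_\delta\,dz=0,\qquad
\frac1{2\pi i}\oint_{\p\Omega}\frac{F_\delta\,m_\delta}{z_\delta-w}\,dz=
\begin{cases}F(w),&w\in\Omega_\delta,\\ 0,&w\notin\overline\Omega.\end{cases}
\]
Letting $\delta\to0$ and using \eqref{pairing}, we find
\begin{equation}\label{cauchy}
\langle g,Jg\rangle=0,\qquad g\in E,\qquad F=Cg\ \text{ in }\Omega .
\end{equation}
The first relation gives $\|TF\|^2=\frac14\|g+Jg\|^2=\frac12\|g\|^2$.
The other two give $\|F\|_{H^2}\le c\|g\|$, by Lemma~\ref{key}. Therefore
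\[
\sqrt2\,\|TF\|\le\|F\|_{H^2}\le c\sqrt2\,\|TF\| .
\]
So $T$ is bounded and injective, and its inverse is bounded on its range.

\subsection{Surjectivity}
Let $K\subset L^2(\p\Omega)$ be the closed complex span of the functions
$k_w$ with $w\notin\overline\Omega$. Then $JK$ is the closed complex span
of the $Jk_w$. By \eqref{pairing} we have
$\langle g,Jk_w\rangle=-2\pi\,Cg(w)$, and so
\[
E=(JK)^\perp .
\]
In particular $E$ is closed. By Cauchy's theorem it contains each $k_w$
with $w\notin\overline\Omega$, and hence $K\subset E$.

Given $f\in\Lin$, project it orthogonally on $JK$:
\[
f=g+Jh,\qquad g\in E,\quad h\in K .
\]
Then $g+h\in E$, so Lemma~\ref{key} provides $F\in H^2(\Omega)$ with
$RF=g+h$. Since $\Pin J=\Pin$,
\[
TF=\Pin(g+h)=\Pin(g+Jh)=f .
\]
This proves Theorem~\ref{iso}. \qed

\section{Proof of Lemma \ref{key}}\label{proofkey}

For any $g\in L^2(\p\Omega)$, any $z\in\p\Omega$ and
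$0<\delta\le\delta_0$, set
\[
D_\delta g(z):=Cg(z_\delta)-Cg(z_{-\delta})
=\frac1{\pi i}\oint_{\p\Omega}
\frac{\delta\,\nu(z)\,g(\zeta)}{(\zeta-z_\delta)(\zeta-z_{-\delta})}\,d\zeta .
\]
Cauchy's formula gives $D_\delta1=1$. By \eqref{tube}, for
$\zeta\in\p\Omega$ we have
\[
\delta+|\zeta-z|\le2\delta+|\zeta-z_{\pm\delta}|\le3|\zeta-z_{\pm\delta}| .
\]
Since $9/\pi<3$, it follows that
\[
|D_\delta g(z)-g(z)|\le3\int_{\p\Omega}p_\delta(z,\zeta)\,|g(\zeta)-g(z)|\,ds(\zeta),
\qquad
p_\delta(z,\zeta):=\frac{\delta}{(\delta+|\zeta-z|)^2}.
\]
The kernel $p_\delta$ is symmetric. Writing it as
$\int_{|\zeta-z|}^\infty2\delta(\delta+r)^{-3}dr$ and using
\eqref{length}, we get
\[
\int_{\p\Omega}p_\delta(z,\zeta)\,ds(\zeta)
\le\int_0^\infty\frac{2\delta Ar}{(\delta+r)^3}\,dr=A .
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{estimate}
\|D_\delta g-g\|^2\le
9A\iint_{\p\Omega\times\p\Omega}p_\delta(z,\zeta)\,|g(\zeta)-g(z)|^2\,ds(\zeta)\,ds(z).
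\end{equation}
As $|g(\zeta)-g(z)|^2\le2|g(\zeta)|^2+2|g(z)|^2$, the right side is at
most $36A^2\|g\|^2$. Thus $\|D_\delta\|\le1+6A$. If $g$ is Lipschitz with
constant $L$, the integrand in \eqref{estimate} is at most $L^2\delta$, so
$D_\delta g\to g$. Lipschitz functions being dense, $D_\delta g\to g$ in
$L^2(\p\Omega)$ for every $g$.

Finally, if $g\in E$ then $Cg(z_{-\delta})=0$, that is,
$G_\delta=D_\delta g$. Hence $G_\delta\to g$. The function $G$ is
holomorphic, and $|m_\delta|\le2$ gives
$\|G\|_{H^2}\le\sqrt2\,(1+6A)\|g\|$. \qed

\medskip
\noindent{\it Remark.}
The proof of the lemma did not use the existence of boundary values, and
in fact implies it. If $F\in H^2(\Omega)$, the $F_\delta$ are bounded in
$L^2(\p\Omega)$, so they converge weakly to some $g$ along a sequence
$\delta\to0$. Weak convergence suffices for the last two relations in
\eqref{cauchy}. The lemma then shows that $F_\delta\to g$ in norm as
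$\delta\to0$.

\section{The Szeg\H{o} Projection}\label{complements}

We close by relating Theorem~\ref{iso} to the classical decomposition
mentioned in the introduction. By \eqref{cauchy} and Lemma~\ref{key}, $E$
is exactly the space of boundary values of $H^2(\Omega)$. Cauchy's theorem
for a product of two Hardy functions, together with \eqref{pairing}, gives
$E\perp JE$. Since also $E^\perp=JK\subset JE$, we recover the
decomposition
\[
L^2(\p\Omega)=E\oplus JE .
\]
Let $S$ be the Szeg\H{o} projection, that is, the orthogonal projection on
$E$. The equation $TF=\Pin f$ says that $RF+JRF=2\Pin f$, and applying $S$
gives $RF=2S\,\Pin f$. The solution of \eqref{bvp} is therefore
\[
F=2\,C\,S\,\Pin f .
\]
Moreover, the first relation in \eqref{cauchy} gives $\|TF\|=\|UF\|$, so
the twisted Hilbert transform $W$ is an isometry.

\end{document}
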